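\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}

\title[Beyond the range of Cassels's theorem]{Exceptional cyclotomic integers beyond the range of Cassels's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cassels showed that the cyclotomic integers of squared house less than $5.01$ fall into three families and finitely many exceptional classes. Bajpai, Das, Kedlaya, Le, Lee, Leudi\`ere and Mello listed the exceptions. We extend this explicit classification to every cyclotomic integer whose squared house is at most $5.04$ or is a rational number at most $8$. Up to conjugation and roots of unity, there are exactly $25$, $21$ and $26$ cyclotomic integers of modulus $\sqrt6$, $\sqrt7$ and $\sqrt8$. The proof uses Frobenius as a multiplier, as in the theory of difference sets, and needs no new machine computation.
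\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General setup}

A cyclotomic integer $\alpha$ is a finite sum of roots of unity. Its \emph{house} is the largest modulus of a conjugate. Following \cite{B7}, we call the square of the house the \emph{castle}. We say that $\alpha$ and $\beta$ are \emph{equivalent}, and write $\alpha\equiv\beta$, if $\beta$ is a conjugate of $\alpha$ times a root of unity. The problem of listing the classes of small castle goes back to Robinson \cite{Ro}.

The castle is the largest conjugate of $|\alpha|^2=\alpha\bar\alpha$, and the \emph{Cassels height} $\M(\alpha)$ is the mean of these conjugates. So the castle is a rational number $n$ exactly when $\alpha\bar\alpha=n$. In that case $n$ is an integer and the height is as large as the castle allows. Classification arguments work by bounding the height, which makes rational castles the most demanding case: much of \cite{B7} is devoted to the castles $4$ and $5$.

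\subsection{The main theorem}

Put
\[
\zeta_N=e^{2\pi i/N},\qquad \phi=\frac{1+\sqrt5}{2},\qquad \lambda=\zeta_{16}-\zeta_{16}^{-1},\qquad q_{a,b}=\frac{\sqrt a+\sqrt{-b}}{2}.
\]
If $a,b\ge0$ are integers with $a+b=4n$, then $q_{a,b}$ is a root of $x^2-\sqrt a\,x+n$, so it is a cyclotomic integer of castle $n$. Our starting point is the following result.

\begin{theorem}[Cassels \cite{Ca}; Bajpai et al.\ {\cite[Theorem 1.2]{B7}}]\label{T:old}
A cyclotomic integer has castle less than $5.01$ if and only if it is a sum of at most two roots of unity, or is equivalent to $1+\zeta-\zeta^{-1}$ or $\phi-\phi^{-1}\zeta$ for a root of unity $\zeta$, or is equivalent to an entry of \cite[Table 1]{B7}.
\end{theorem}

We continue the list as follows.

\begin{theorem}\label{T:main}
Let $\alpha$ be a cyclotomic integer of castle $c\ge5.01$. Then $c\le5.04$, or $c$ is rational and $c\le8$, if and only if $\alpha$ is equivalent to one of the following.
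\begin{enumerate}
\item A number $q_{a,b}$ with $a+b\in\{24,28,32\}$.
\item The product of a cyclotomic integer of castle $2$ and one of castle $3$ or $4$. These factors are listed in Lemma~\ref{L:known}.
\item An entry of Table~\ref{tab}.
\end{enumerate}
\end{theorem}

We call the numbers in (1) and (2), and those equivalent to them, \emph{standard}.

\begin{table}[ht]
\caption{The new exceptional classes. An entry of level $N$ lies in $\QQ(\zeta_N)$. The symbol $[a]_N$ is the sum of $\zeta_N^j$ over the orbit of $a$ in $\ZZ/N\ZZ$ under multiplication by $7$ (for castle $7$) or by $2$ (for castle $8$).}\label{tab}
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l}
\text{Castle}&\text{Level}&\alpha\\ \hline
5.0176\ldots&35&1+\zeta_7-\phi^{-1}\zeta_7^5\\ \hline
6&39&(1+\zeta_{13}+\zeta_{13}^4)(\sqrt{13}-2+\sqrt{-3})/2\\
&56&(1+\zeta_8)(3-2\sqrt2+\sqrt{-7})/2\\
&120&(\phi+\zeta_8+\phi^{-1}i)(2\sqrt2-\sqrt5+\sqrt{-3})/2\\ \hline
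7&16&1+\sqrt2+\sqrt2\,\lambda\\
&19&2+[1]_{19}+[4]_{19}\\
&21&\sum_{j=0}^5\zeta_3^j\zeta_7^{3^j}\\
&21&\sum_{j=0}^5\zeta_6^j\zeta_7^{3^j}\\
&29&-1+[1]_{29}\\
&37&[1]_{37}\\
&48&(1+\lambda)(1+\zeta_{24}+\zeta_{24}^7)\\
&57&-\zeta_3+[1]_{19}+\zeta_3[4]_{19}\\
&80&(1+\lambda)(\phi+\phi^{-1}\zeta_8)\\
&120&(1+\zeta_{24}+\zeta_{24}^7)(\phi-\phi^{-1}\zeta_8)\\ \hline
8&31&[1]_{31}+[3]_{31}+[15]_{31}\\
&51&\bigl(\sqrt{17}-3+\sqrt{-102-6\sqrt{17}}\,\bigr)/4\\
&63&-1+[1]_{63}\\
&73&[1]_{73}
\end{array}
\]
\end{table}

\begin{cor}\label{C:count}
The entries of Table~\ref{tab} are pairwise inequivalent, and none is standard. There are exactly $25$, $21$ and $26$ classes of castle $6$, $7$ and $8$, respectively.
\end{cor}

\subsection{Prior results}

The number of classes with $\alpha\bar\alpha=n$ is finite for each $n$, by work of Loxton \cite{Lo} and Kedlaya; see Stan--Zaharescu \cite{SZ}. Bajpai, Das, Kedlaya and Mello \cite{B4} recently proved that a classification by finitely many families exists, and is effectively computable, for every bound on the castle. These results do not produce the lists, and we know of no complete list for the castles $6$, $7$ or $8$. For the interval up to $5.04$ we rely on the following theorem, which determines the castle but not the class.

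\begin{theorem}[Robinson--Wurtz \cite{RW}]\label{T:RW}
The only castle in $(5,5.04]$ is $|1+\zeta_{70}+\zeta_{70}^{10}+\zeta_{70}^{29}|^2$.
\end{theorem}

We use Theorem~\ref{T:old} only through the following special cases. The identifications with the numbers $q_{a,b}$ can be found in \cite[\S4.4]{B7}.

\begin{lemma}\label{L:known}
The classes of the following castles are as listed.
\begin{itemize}
\item Castle $2$: $1+i$, $q_{1,7}$, $q_{5,3}$.
\item Castle $3$: $q_{0,12}$, $q_{1,11}$, $q_{2,10}$, $q_{4,8}$, $q_{5,7}$, $1+\zeta_{13}+\zeta_{13}^3+\zeta_{13}^9$.
\item Castle $4$: $q_{13,3}$, $q_{5,11}$, and the products of two numbers of castle $2$.
\item Castles $\phi^2$, $2+\sqrt2$, $\frac{5+\sqrt{13}}2$: respectively $\phi$, $1+\zeta_8$, $1+\zeta_{13}+\zeta_{13}^4$.
\item Castle $3+\sqrt2$: the three distinct classes $1+\lambda$, $1+\zeta_{24}+\zeta_{24}^7$, $\phi-\phi^{-1}\zeta_8$.
\end{itemize}
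The only positive castles less than $\phi^2$ are $1$ and $2$.
\end{lemma}

\subsection{Overview of the proof}

In \S\ref{S:heights} we recall Cassels's decomposition of a cyclotomic integer at a prime. We combine it with the difference arguments of \cite{SZ} and \cite[\S5]{B7}. As in \cite[\S6]{B7}, we often identify a number by the ideal that it generates.

The main additional tool is a symmetry (\S\ref{S:frob}). If $\alpha\bar\alpha$ is a power of $p$, then apart from easily described cases we may normalize $\alpha$ so that the Frobenius at $p$ fixes it up to sign. Frobenius then permutes the coefficients of every decomposition, which leaves few enough configurations to treat by hand. This idea comes from the multiplier theorem for difference sets \cite{Ha} and from Schmidt's field descent \cite{Sc}. The appearance of Gauss sums in the normalization is also classical; compare \cite{Yo}.

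We treat the castle $5.0176\ldots$ in \S\ref{S:504}, and the castles $7$ and $8$ in \S\ref{S:7} and \S\ref{S:8}. For the castle $6$ (\S\ref{S:6}), Frobenius need not preserve the ideal $(\alpha)$. Its failure to do so is measured by a number of castle $4$, and Theorem~\ref{T:old} lists these. Section~\ref{S:end} checks the table and counts the classes.

\subsection{Future directions}

The authors of \cite{B7} suggest classifying all cyclotomic integers of castle at most $25/4$. We do not achieve this: the irrational castles in $(5.04,25/4]$ are not treated here. Theorem~\ref{T:main} does settle the part of that range where the height is largest.

\begin{cor}
If $\alpha$ has castle at most $25/4$ and $\M(\alpha)\ge5$, then $\alpha$ has castle $5$ or $6$. It is therefore listed in Theorem~\ref{T:old} or Theorem~\ref{T:main}.
\end{cor}

\begin{proof}
For nonzero $y\ge-1/4$ we have $y\ge1+\log|y|$, with equality only at $y=1$. If the algebraic integer $6-|\alpha|^2$ is nonzero, averaging over its conjugates shows that it equals $1$.
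\end{proof}

\section{Decompositions and Cassels heights}\label{S:heights}

Let $\mu$ be the group of roots of unity and $\mu_k$ its $k$-torsion. Write $G=\mathrm{Gal}(\QQ(\mu)/\QQ)=\prod_\ell I_\ell$, where $I_\ell=\ZZ_\ell^\times$ is the inertia group at $\ell$. For $\theta\in G$, let $\theta_\ell$ be its component in $I_\ell$. Let $J$ be the element $-1$ of $I_5$.

Bounds on $|x|^2$ are meant in every complex embedding unless we single one out. By Kronecker's theorem, two cyclotomic numbers with the same modulus and the same valuations differ by a root of unity.

\subsection{Small heights}

\begin{lemma}[Cassels; see {\cite[\S2.5]{B7}}]\label{L:small}
Let $x\ne0$ be a cyclotomic integer with $\M(x)<2$. Either $x\in\mu$ and $\M(x)=1$, or $x\equiv1+\rho$ with $\rho\in\mu$ and $\M(x)\ge\frac32$. The only heights in $(1,\frac95)$ are $\frac32,\frac53,\frac74$. They belong to the classes of $1+\zeta_5\equiv\phi$, $1+\zeta_7$ and $1+\zeta_{30}$.
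\end{lemma}

\begin{lemma}\label{L:cos}
Let $x\in\ZZ[\zeta_N]$ have castle at most $4$. If $|x|^2$ is irrational, then $|x|^2=2\pm(\rho+\rho^{-1})$ with $\rho\in\mu_N$. If moreover the automorphism $\zeta_N\mapsto\zeta_N^t$ fixes $|x|^2$, then the order of $\rho$ divides $t-1$ or $t+1$.
\end{lemma}

\begin{proof}
By Kronecker, $|x|^2-2=\rho+\rho^{-1}$ with $\rho\in\mu$. When this is irrational, it has the same conductor as $\rho$, so one of $\pm\rho$ lies in $\mu_N$. An automorphism fixing $\rho+\rho^{-1}$ sends $\rho$ to $\rho^{\pm1}$.
\end{proof}

Write $\mathrm{gm}(\beta)$ for the geometric mean of the conjugates of a totally positive number $\beta$. For nonzero cyclotomic integers $x_1,\dots,x_E$, the AM--GM inequality gives
\begin{equation}\label{E:gm}
\mathrm{gm}(|x_1|^2+\dots+|x_E|^2)\ge E.
\end{equation}
Since $\M$ is a positive definite quadratic form, for any $z$ and $x_1,\dots,x_r$ we also have
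\begin{equation}\label{E:var}
\sum_{a=1}^r\M(x_a-z)\ge\frac1r\sum_{a<b}\M(x_a-x_b),
\end{equation}
with equality when $z$ is the mean of the $x_a$.

\subsection{The prime power case}

Let $\alpha\in\ZZ[\zeta_N]$ and $\ell^k\parallel N$ with $k\ge2$. There are unique \emph{components} $\alpha_i\in\zeta_{\ell^k}^i\ZZ[\zeta_{N/\ell}]$, indexed by $\ZZ/\ell\ZZ$, with $\alpha=\sum\alpha_i$. If $|\alpha|^2\in\QQ(\zeta_{N/\ell})$, then comparing components of $\alpha\bar\alpha$ gives
\begin{equation}\label{E:power}
\sum_i|\alpha_i|^2=|\alpha|^2,\qquad \sum_i\alpha_{i+j}\bar\alpha_i=0\quad(j\ne0).
\end{equation}

\subsection{The prime case}

Let $\ell\parallel N$ be odd. Then $\alpha=\sum_{i\in\ZZ/\ell\ZZ}\eta_i\zeta_\ell^i$, with \emph{coefficients} $\eta_i\in\ZZ[\zeta_{N/\ell}]$ that are unique up to adding a constant. We have
\begin{equation}\label{E:prime}
\text{mean of $|\alpha|^2$ over $I_\ell$}=\frac1{\ell-1}\sum_{i<j}|\eta_i-\eta_j|^2.
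\end{equation}
Let $E$ be the number of pairs $i<j$ with $\eta_i\ne\eta_j$, so that $E\le(\ell-1)\M(\alpha)$. After subtracting a most frequent coefficient, let $S=\{i:\eta_i\neq0\}$ and $X=\#S$.

\begin{lemma}\label{L:supp}
\begin{enumerate}
\item[(a)] If $X>\frac{\ell-1}2$, then $E\ge\frac{(\ell-1)(\ell+3)}4$. Otherwise $E\ge X(\ell-X)$, and $(\ell-1)\M(\alpha)=X(\ell-X)$ only if the $\eta_i$ with $i\in S$ all equal one root of unity.
\item[(b)] Suppose that $|\alpha|^2\in\QQ(\zeta_{N/\ell})$. If some nonzero residue is not a difference of elements of $S$, then no nonzero residue is such a difference exactly once. If every nonzero residue is a difference exactly once and $X\ge3$, then the $\eta_i$ with $i\in S$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), partition the indices according to the value of $\eta_i$. If every part has size at most $\frac{\ell-1}2$, then $E$ is smallest for the sizes $\frac{\ell-1}2,\frac{\ell-1}2,1$. The rest follows from \eqref{E:prime}. For (b), the sum $\sum_i\eta_{i+j}\bar\eta_i$ is the coefficient of $\zeta_\ell^j$ in $\alpha\bar\alpha$, so it is independent of $j\ne0$.
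\end{proof}

\begin{lemma}\label{L:eigen}
Let $\tau\in I_\ell$ have order $q$ modulo $\ell$. Let $x=\sum_{i\ne0}x_i\zeta_\ell^i$ be nonzero, with $x_i\in\ZZ[\zeta_{N/\ell}]$.
\begin{enumerate}
\item[(a)] If $x+\tau x+\dots+\tau^{q-1}x=0$, then the $x_i$ sum to zero on each $\tau$-orbit of indices. Hence $1-\zeta_\ell$ divides $x$, and the mean of $|x|^2$ over $I_\ell$ is $\frac{\ell}{\ell-1}\sum|x_i|^2$.
\item[(b)] If $\tau x=\epsilon x$ for a root of unity $\epsilon\ne1$ in $\QQ(\zeta_{N/\ell})$, then (a) applies and $|x_i|$ is constant on orbits. Thus $\M(x)\ge q\ell/(\ell-1)$. Equality holds only if the nonzero $x_i$ are roots of unity and occupy one orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Compare coefficients in the basis $\zeta_\ell,\dots,\zeta_\ell^{\ell-1}$, and use \eqref{E:prime}.
\end{proof}

We say that $\alpha$ is \emph{quadratic at $\ell$} if $\alpha=(A+B\sqrt{\ell^*})/2$, where $\ell^*=(-1)^{(\ell-1)/2}\ell$, $A,B\in\ZZ[\zeta_{N/\ell}]$ and $B\ne0$. Equivalently, $\eta_i$ takes one value on the nonzero squares and another on the nonsquares.

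\begin{lemma}\label{L:quad}
Let $\alpha$ be quadratic at $\ell$, with $|\alpha|^2=n\in\{6,7,8\}$.
\begin{enumerate}
\item[(a)] We have $|B|^2\le4n/\ell$. The class of $\alpha$ is determined by $n$, $\ell$ and the class of $B$.
\item[(b)] If $|B|^2\in\{1,2,3\}$, then $\alpha$ is standard. This holds in particular if $4n/\ell<\phi^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conjugate $\alpha'=(A-B\sqrt{\ell^*})/2$ has the same modulus as $\alpha$. So $|A|^2+\ell|B|^2=4n$, and $\kappa=A/(B\sqrt{\ell^*})$ is purely imaginary, with $\kappa^2=1-4n/(\ell|B|^2)$. The two numbers $\frac12B\sqrt{\ell^*}(1\pm\kappa)$ are $\alpha$ and $-\alpha'$. This proves (a).

If $|B|^2=b\in\{1,2,3\}$, it follows that $\alpha$ is a root of unity times $(B/\sqrt b)\,q$, where $q$ is $q_{\ell b,4n-\ell b}$ or its complex conjugate. If $b$ is prime to $n$, then $B/\sqrt b$ is a unit, hence a root of unity. Otherwise $b\mid n$, and $q/\sqrt b$ is a cyclotomic integer of castle $n/b$.
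\end{proof}

\section{Constraints from Frobenius}\label{S:frob}

For a power $t$ of a prime $p$, let $\sigma_t\in G$ raise roots of unity of order prime to $p$ to the $t$-th power and fix those of $p$-power order. The decomposition group $D_p$ is topologically generated by $I_p$ and $\sigma_p$. It fixes every valuation $v$ above $p$. We normalize such valuations by $v(p)=1$.

\subsection{Normalization}

Let $N$ be the conductor of $\QQ(\alpha)$. We call $\alpha$ \emph{$t$-normalized} if $p\nmid N$ and $F\alpha=\alpha$. Here $F=\sigma_t$ if $t$ is odd, and $F$ is one of $\pm\sigma_2$ if $t=2$.

\begin{lemma}\label{L:norm}
Let $t$ be $2$ or a power of an odd prime, and let $p$ be the prime dividing $t$. Let $\alpha\ne0$ be a cyclotomic integer such that $g\alpha/\alpha\in\mu$ for $g=\sigma_t$ and for all $g\in I_p$. Then one of the following holds:
\begin{itemize}
\item some element of $\alpha\mu$ is $t$-normalized;
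\item $p$ is odd, and $\alpha$ is divisible by the Gauss sum of a nontrivial character modulo $p$;
\item $p=2$, and $\alpha$ is divisible by $1+i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p$ be odd, and let $\tau$ generate $I_p$ topologically. The map $\xi\mapsto\tau\xi/\xi$ is onto on $\mu_{p^\infty}$, so we may assume that $\tau\alpha/\alpha$ has order prime to $p$. Then $I_p$ acts on $\alpha$ through a character of $(\ZZ/p\ZZ)^\times$.

If this character is nontrivial, let $\gamma$ be the Gauss sum on which $I_p$ acts in the same way. We have $\gamma\bar\gamma=p$, and $1-\zeta_p$ divides $\bar\gamma$, so $v(\gamma)<1$ for every $v$ above $p$. Since $I_p$ fixes $\alpha/\gamma$, the number $v(\alpha/\gamma)$ is an integer greater than $-1$. Hence $\gamma$ divides $\alpha$. If the character is trivial, then $\sigma_t\alpha/\alpha=\xi^{1-t}$ for a root of unity $\xi$ of order prime to $p$, and $\xi\alpha$ is $t$-normalized.

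Now let $p=2$. For $g\in I_2$, the odd part of $g\alpha/\alpha$ defines a character of a pro-$2$ group, so it is trivial. As above, we may assume that $5\in I_2$ fixes $\alpha$. Then $-1\in I_2$ multiplies $\alpha$ by an element of $\mu_4$. After multiplying $\alpha$ by $i$ if necessary, $I_2$ fixes either $\alpha/(1+i)$ or $\alpha$. In the first case $\alpha/(1+i)$ is integral, as before. In the second we remove the odd part of $\sigma_2\alpha/\alpha$, which leaves a sign.
\end{proof}

The hypothesis of Lemma~\ref{L:norm} holds whenever $|\alpha|^2$ is a power of $p$. For the rest of this section, $\alpha$ is $t$-normalized of conductor $N$.

\subsection{Higher prime powers}

\begin{lemma}\label{L:descent}
Suppose that $N=\ell^km$ with $k\ge2$ and $\ell\nmid m$. Let $e$ be the order of $t$ modulo $\ell$.
\begin{enumerate}
\item[(a)] We have $F\alpha_i=\alpha_{ti}$, and $\alpha_i\ne0$ for some $i\ne0$. If $|\alpha|^2=n\in\ZZ$, then $e\le n$.
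\item[(b)] Let $d$ be the order of $t$ modulo $\ell m$, or modulo $4m$ if $\ell=2$. Then $\ell^k\mid t^d-1$. In particular, if $\ell$ is odd and no prime factor of $N$ is $1$ modulo $\ell$, then $\ell^k\mid t^e-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the uniqueness of components, the minimality of $N$ and \eqref{E:power}. If (b) failed, a power of $\sigma_t^d$ would generate $\mathrm{Gal}(\QQ(\zeta_N)/\QQ(\zeta_{N/\ell}))$. This group would then fix $\alpha$, contrary to the minimality of $N$. (For $t=2$ the sign does not matter, since $\ell$ is odd.)
\end{proof}

\subsection{Large primes}

Let $\ell\parallel N$. Taking $\eta_0=0$, we have
\begin{equation}\label{E:equiv}
F\eta_i=\eta_{ti}.
\end{equation}
This remains true after subtracting an $F$-fixed constant. The $\eta_i$ with $i\ne0$ are not all equal. The \emph{period} of $\eta_i$ is the length of its $F$-orbit. It divides both the order of $t$ modulo $\ell$ and the order of $F$ on $\ZZ[\zeta_{N/\ell}]$. By a \emph{coset} we mean a coset of $\langle t\rangle$ in $(\ZZ/\ell\ZZ)^\times$.

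\begin{lemma}\label{L:large}
Let $|\alpha|^2=n$, with $(n,t)\in\{(6,9),(7,7),(8,2)\}$. Suppose that the largest prime factor $\ell$ of $N$ exceeds $4n-3$. Then $\ell\parallel N$, $X\le\frac{\ell-1}2$, and one of the following holds.
\begin{enumerate}
\item[(a)] $\alpha$ is equivalent to $q_{1,23}$, $[1]_{37}$ or $[1]_{73}$.
\item[(b)] $(n,\ell)=(7,29)$, and $S\setminus\{0\}$ is one coset.
\item[(c)] $(n,\ell)=(8,31)$, and $S\setminus\{0\}$ consists of two or three cosets.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be the order of $t$ modulo $\ell$. Factoring $t^j-1$ for $j\le n$ shows that the primes $\ell>4n-3$ with $e\le n$ are
\[
41,\ 61,\ 73\quad(n=6);\qquad 29,\ 43,\ 2801,\ 4733\quad(n=7);\qquad 31,\ 127\quad(n=8).
\]
For none of them does $\ell^2$ divide $t^e-1$, so $\ell\parallel N$ by Lemma~\ref{L:descent}. By Lemma~\ref{L:supp}(a),
\begin{equation}\label{E:X}
X\le\tfrac{\ell-1}2,\qquad X(\ell-X)\le n(\ell-1).
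\end{equation}
The most frequent coefficient is therefore unique, hence $F$-fixed. So $S\setminus\{0\}$ is a nonempty union of cosets.

Suppose that $e>n$. Then \eqref{E:X} gives $\ell\le n^2+n+1$. Among these primes, $X\ge e$ is compatible with \eqref{E:X} only for $(n,\ell,e)=(6,23,11)$, $(7,37,9)$ and $(8,73,9)$. In each case $X=e$ and $X(\ell-X)=n(\ell-1)$, so Lemma~\ref{L:supp}(a) gives (a).

Suppose that $e\le n$. Unless $\ell=31$, \eqref{E:X} allows only one coset. If there is only one coset, we may conjugate so that $S$ is $\langle t\rangle$ or $\langle t\rangle\cup\{0\}$. For both sets, the following residues occur as a difference exactly once, or never.
\[
\begin{array}{c|cccc}
\ell&41,\,43,\,73&61&2801,\,4733&31,\,127\\ \hline
\text{once}&2&8&6&3\\
\text{never}&3&2&2&5
\end{array}
\]
By Lemma~\ref{L:supp}(b), only (b) and (c) remain.
\end{proof}

\subsection{Primes for which $t$ is a primitive root}

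\begin{lemma}\label{L:prim}
Let $|\alpha|^2=n\in\ZZ$ and $\ell\parallel N$, and let $t$ be a primitive root modulo $\ell$. Let $r\ge2$ be the period of $\eta=\eta_1$, and put $d_j=\M(\eta-F^j\eta)$.
\begin{enumerate}
\item[(a)] If $r=2$, then $\alpha$ is quadratic at $\ell$.
\item[(b)] We have $d_1+\dots+d_{r-1}\le2rn/\ell$. If $3\mid r$, then $d_{r/3}\le3n/\ell$.
\item[(c)] If $r\ge4$, then $\ell\le2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{E:equiv}. Let $z$ be the mean of the $\eta_i$. By \eqref{E:prime} and \eqref{E:var}, $(\ell-1)n=\ell\sum_i\M(\eta_i-z)$. Discard the term $i=0$. Group the other coefficients into $F$-orbits, or into $F^{r/3}$-orbits, and apply \eqref{E:var} to each group. This gives (b).

For (c) it suffices to show that $\sum d_j\ge r$. If not, then by Lemma~\ref{L:small} at most one $d_j$ exceeds $1$. If $r\ge5$, two of the distinct complex numbers $F^j\eta$ then have three common neighbours at distance $1$, which is impossible. If $r=4$, then $d_1=d_3=1$. The four points form a rhombus, and the parallelogram law gives $d_2=2$, so $\sum d_j=4$ after all.
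\end{proof}

\begin{lemma}\label{L:J}
Let $t\equiv\pm2\pmod5$, let $5\nmid m$, and let $z\in\ZZ[\zeta_{5m}]$ satisfy $Fz=z$ and $Jz=-z$. Then
\[
z=(\zeta_5-\zeta_5^{-1})x+(\zeta_5^t-\zeta_5^{-t})Fx
\]
for some $x\in\ZZ[\zeta_m]$. The mean of $|z|^2$ over $I_5$ is $\frac52(|x|^2+|Fx|^2)$, so $\M(z)=5\M(x)$.
\end{lemma}

\begin{proof}
Use \eqref{E:equiv} for $z$, and Lemma~\ref{L:eigen} with $\tau=J$.
\end{proof}

\section{Castles up to $5.04$}\label{S:504}

Put $\alpha_*=1+\zeta_7-\phi^{-1}\zeta_7^5=1+\zeta_{70}+\zeta_{70}^{10}+\zeta_{70}^{29}$. Then
\[
\beta:=|\alpha_*|^2=3+\phi(\zeta_7+\zeta_7^{-1}).
\]
This number has degree $6$, conductor $35$ and norm $29$. Its conjugates have mean $\frac{17}6$, the smallest is less than $0.085$, and $\mathrm{gm}(\beta)=29^{1/6}<\frac95$.

By Theorem~\ref{T:RW}, it suffices to show that $|\alpha|^2=\beta$ implies $\alpha\equiv\alpha_*$. Multiply $\alpha$ by a root of unity so that $\alpha\in\ZZ[\zeta_N]$ with $N$ minimal. Then $35\mid N$ and $N\not\equiv2\pmod4$.

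If $\ell^2\mid N$, then minimality forces two nonzero components. This contradicts \eqref{E:power} and \eqref{E:gm}. If $\ell\parallel N$ and $\ell\ge11$, then minimality gives $X\ge2$, so $\mathrm{gm}(\beta)\ge2(\ell-2)/(\ell-1)\ge\frac95$. Hence $N$ is $35$ or $105$.

If $N=105$, then \eqref{E:prime} with $\ell=3$ writes $2\beta$ as a sum of three terms $|\delta|^2$ with $0\ne\delta\in\ZZ[\zeta_{35}]$. One of them has $\M(\delta)\le\frac{17}9$. As $\M(1+\zeta_{70})=\frac{23}{12}$, Lemmas~\ref{L:small} and~\ref{L:cos} give $\delta\equiv1$, $1+\zeta_5$ or $1+\zeta_7$. So every conjugate of $|\delta|^2$ exceeds $0.19$, while $2\beta$ has a conjugate less than $0.17$.

Thus $N=35$. Since $29$ has order $2$ modulo $35$, the prime ideal $(\beta)$ has exactly two prime factors in $\QQ(\zeta_{35})$. They are $(\alpha_*)$ and $(\bar\alpha_*)$, and $(\alpha)$ is one of them. So $\alpha\equiv\alpha_*$.

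\section{Castle $7$}\label{S:7}

Let $|\alpha|^2=7$. If a Gauss sum modulo $7$ divides $\alpha$, the quotient is a root of unity. This gives $q_{0,28}$ and the two entries of level $21$. By Lemma~\ref{L:norm}, we may now assume that $\alpha$ is $7$-normalized, of conductor $N$. Put $\sigma=\sigma_7$. In this section and the next two, each step assumes that the cases settled by earlier steps do not occur.

\subsection{Step 1: primes $\ell\ge29$}

By Lemma~\ref{L:large}, we need only treat the case where the largest prime factor of $N$ is $29$. No smaller prime is $1$ modulo $7$, so all periods are $1$. After conjugation, $\alpha=y(\eta+P_0)$, where $P_j=[2^j]_{29}$, $y\in\ZZ[\zeta_{N/29}]$ and $\eta\in\QQ(\zeta_{N/29})$. We have $\bar P_0=P_2$ and
\[
P_0\bar P_0=7+2P_0+P_1+2P_2+P_3.
\]
The coefficients of $P_0$ and $P_1$ in $\alpha\bar\alpha$ must agree, so $\eta=-1$. Since $|P_0-1|^2=7$, we get $y\in\mu$. This is the entry of level $29$.

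\subsection{Step 2: $25\nmid N$}

Suppose that $25\mid N$. By \eqref{E:power}, $\M(\alpha_0)+4\M(\alpha_1)=7$. By Lemma~\ref{L:small}, $\alpha_1=\rho c$, where $\rho\in\mu$ and $c$ is a conjugate of $1$, $\phi$ or $2\cos\frac\pi{30}$. Accordingly $|\alpha_0|^2$ is $3$, $1$ or $0$. Since $\sigma^4$ fixes $\alpha_1$ and $c$, we have $\rho^{2400}=1$. So $\rho=\zeta u$, with $\zeta$ of order $25$ and $u\in\mu_{96}$. Put $\xi=\zeta^5$ and $c_j=\sigma^jc$. Dividing the relation $\sum\alpha_{i+1}\bar\alpha_i=0$ by $\zeta$ gives
\begin{equation}\label{E:25}
(c_0u\bar\alpha_0+c_2u^{-49}\alpha_0)+\xi(c_0c_1u^6+c_2c_3u^{-294})+\xi^2c_1c_3u^{336}=0.
\end{equation}

If $\alpha_0=0$, choose the embedding with $c=2\cos\frac\pi{30}$. There $|c_0c_1|>2.9$ and $|c_2c_3|+|c_1c_3|<1$, which contradicts \eqref{E:25}.

In the other two cases $c_2=c_0$ and $c_3=c_1$. The representatives of castle $3$ in Lemma~\ref{L:known} are fixed by $J$. So $J\alpha_0/\alpha_0$ is a root of unity of $5$-power order, and it is trivial because $\sigma$ fixes it. Subtracting from \eqref{E:25} its image under $J$, we find that $(\xi+\xi^{-1})c_1/c_0\in\QQ(u)$. But this number is an odd power of $\phi$ up to sign, a contradiction.

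\subsection{Step 3: the primes $11,13,17,23$}

If one of these primes $\ell$ divides $N$, then $\ell\parallel N$ by Lemma~\ref{L:descent}(a). Since $7$ is a primitive root modulo $\ell$, Lemma~\ref{L:prim} applies. We show that $r=2$; as $28/11<\phi^2$, $\alpha$ is then standard. For $\ell=17$ and $23$ this follows from Lemma~\ref{L:prim}(c). For $\ell=11$ it holds because $\sigma$ has order prime to $5$ on $\ZZ[\zeta_{N/11}]$. So let $\ell=13$.

Suppose that $3\mid r$. Put $\theta=\sigma^{r/3}$ and $\delta=\eta-\theta\eta$. Then $\M(\delta)\le\frac{21}{13}<\frac53$, so $|\delta|^2\in\QQ(\sqrt5)$. This number is fixed by $\theta^3$, hence by $\theta$. As $\delta+\theta\delta+\theta^2\delta=0$, we get $\theta\delta=\omega\delta$ with $\omega$ of order $3$. The same holds for every $\sigma^j\delta$, because $\sigma\omega=\omega$.

Let $\tau=\theta_{13}^{-1}$. Then $\alpha-\tau\alpha=\sum_{j=0}^{11}\sigma^j(\delta)\zeta_{13}^{7^j}$ is an $\omega$-eigenvector of $\tau$. Thus $\alpha=b_0+b_1$, with $\tau b_0=b_0$ and $\tau b_1=\omega b_1\ne0$. Since $\tau$ fixes $\alpha\bar\alpha$, we have $b_1\bar b_0=0$, and so $\tau\alpha=\omega\alpha$. This is impossible, because $1-\zeta_{13}$ divides $\tau\alpha-\alpha$, while $(\omega-1)\alpha$ is prime to $13$.

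Suppose that $r=4$. Put $\delta=\eta-\sigma\eta$ and $\delta'=\eta-\sigma^2\eta$, so that $\sigma^2\delta'=-\delta'$. From $2d_1+d_2\le\frac{56}{13}<\frac{13}3$ we get two cases.
\begin{itemize}
\item $(d_1,d_2)=(\frac32,1)$. Then $\{|\delta|,|\sigma\delta|\}=\{\phi,\phi^{-1}\}$ and $|\delta+\sigma\delta|=1$, so $\sigma\delta/\delta$ is real. Hence the root of unity $\sigma\delta'/\delta'$ is real, and $\sigma^2\delta'=\delta'$, a contradiction.
\item $d_1=1$. The points $\sigma^j\eta$ form a rhombus. Write $\alpha=b_0+b_1+b_2+b_3$, where $b_k$ is the $i^k$-eigencomponent for $7\in I_{13}$. Then $b_2=0$, as the diagonals bisect each other. Also $b_0\ne0$, as $\alpha$ is prime to $13$. The $i$-eigencomponent of $\alpha\bar\alpha$ is $b_1\bar b_0+b_0\bar b_3=0$, so $|b_1|=|b_3|$. Now $b_1$ and $b_3$ are Gauss sums modulo $13$ times $(\delta'\pm i\sigma\delta')/4$. So the diagonals $\delta'$ and $\sigma\delta'$ are parallel, a contradiction.
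\end{itemize}

\subsection{Step 4: the prime $19$}

Suppose that $19\mid N$. By Lemma~\ref{L:descent}(b), $N$ divides $2^k\cdot9\cdot5\cdot19$ for some $k$.

Suppose first that $9\mid N$. An element $\theta$ of order $3$ in $\langle\sigma\rangle\subset(\ZZ/N\ZZ)^\times$ equals $\theta_3\theta_{19}$, and it fixes each component of $\alpha$ at $3$. So $\theta_{19}$ multiplies $\alpha_1$ and $\alpha_2$ by primitive cube roots of unity. By Lemma~\ref{L:eigen}, both are divisible by $1-\zeta_{19}$, whence $\alpha_0\ne0$. Then \eqref{E:power} forces $\alpha_1\alpha_2\ne0$. Lemma~\ref{L:eigen} now gives $7\ge1+2\cdot\frac{19}6$, which is false.

Hence $9\nmid N$ and all periods are $1$. Write
\[
\alpha=\eta+\sum_{j\in\ZZ/6\ZZ}y_jP_j,\qquad P_j=[2^j]_{19},
\]
with $\sigma$-fixed coefficients $\eta,y_j$. Put $T=\sum_j\M(\eta-y_j)>0$ and $U=\sum_{j<k}\M(y_j-y_k)$. Then \eqref{E:prime} reads $T+3U=42$, so $U<14$.

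By Lemmas~\ref{L:small} and~\ref{L:cos}, a nonzero difference of coefficients lies in $\mu_6$ or has height at least $2$. If two sides of a triangle lie in $\mu_6$, the third has height $1$, $3$ or $4$. So three distinct coefficients either form a unit equilateral triangle, or have differences whose heights sum to at least $5$.

If the $y_j$ take four or more values, it follows that $U\ge12+2$, which is too large. If they take three values with multiplicities $(3,2,1)$ or $(2,2,2)$, the triangle must be unit equilateral, and $T=9$ or $T=6$ respectively. The heights of the differences between $\eta$ and the vertices are $(0,1,1)$, $(1,1,3)$ or $(1,3,4)$ in some order, or are all at least $2$. None of these gives the required $T$. So the multiplicities are $(5,1)$, $(4,2)$, $(4,1,1)$ or $(3,3)$. Subtract a most frequent value. In the last three cases, $U<14$ forces every nonzero $y_j$ into $\mu_6$.

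Let $c_j$ be the coefficient of $P_j$ in the expansion of $\alpha\bar\alpha$. The $c_j$ must all be equal. They are computed from $\bar P_j=P_{j+3}$ and
\begin{align*}
P_0\bar P_0&=3+P_2+P_5,& P_0\bar P_1&=P_2+P_3+P_4,\\
P_0\bar P_2&=P_0+P_1+P_4,& P_0\bar P_3&=P_1+2P_3.
\end{align*}
Up to equivalence, and using $\sum P_j=-1$ to pass to complementary triples, the possibilities are as follows. Here $y\ne0$ and $z\in\mu_6$.
\[
\begin{array}{l|ccc}
\alpha-\eta&c_0&c_1&c_2\\ \hline
yP_0&y\bar\eta&0&|y|^2\\
P_0+zP_1&1+z+\bar\eta&z+z\bar\eta&1+\bar z\\
P_0+zP_2&\bar z+\bar\eta&1+z+\bar z&1+z\bar\eta\\
P_0+zP_3&2z+\bar\eta+\bar z\eta&\bar z&2\\
P_0+P_1+P_2&4+\bar\eta&5+\bar\eta&3+\bar\eta\\
P_0+P_1+P_3&4+\eta+\bar\eta&3+\bar\eta&5\\
P_0+P_2+P_4&4+\bar\eta&4+\eta&4+\bar\eta
\end{array}
\]
Rows $1$, $4$, $5$ and $6$ are visibly inconsistent. In row $2$, the equation $c_2=c_5=\bar c_2$ makes $z$ real; then $\eta=0$ and $c_1\ne c_2$. In row $7$, $\alpha$ is quadratic at $19$, hence standard. In row $3$, the equations say that $\bar\eta=1+z$ and $z^3=1$. Then $|\alpha|^2=|\eta|^2+6-c_1=7$, and we obtain the entries of levels $19$ and $57$.

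\subsection{Step 5: the primes $2,3,5$}

Now Lemma~\ref{L:descent}(b) gives $N\mid480$. Suppose that $32\mid N$. The automorphism $\sigma^2$ negates $\zeta_{32}$ and inverts $\zeta_5$, so the component $\alpha_1$ at $2$ satisfies $J\alpha_1=-\alpha_1$. Lemma~\ref{L:J} gives $5\M(x)\le7$, so $x$ is a root of unity, of order $32$ or $96$. Then $|\alpha_1|^2=5\pm\sqrt5\,(x^6+x^{-6})$ has a conjugate greater than $7$, a contradiction.

Thus $\alpha$ lies in the fixed field of $\sigma$ in $\QQ(\zeta_{240})$. This field is $K(\lambda)$, where $K=\QQ(\sqrt2,\sqrt{-3},\sqrt{-5})$ and $\lambda^2=\sqrt2-2$. The components of $\alpha$ at $2$, taken in $\ZZ[\zeta_{240}]$, satisfy $\alpha_0\in K$ and $\alpha_1\in\lambda K$. We claim that either $\alpha\equiv1+\sqrt2+\sqrt2\lambda$, or
\begin{equation}\label{E:bb}
\alpha\equiv bb',\qquad |b|^2=3+\sqrt2,\quad|b'|^2=3-\sqrt2,
\end{equation}
for some cyclotomic integers $b,b'$.

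By Lemma~\ref{L:known}, each factor in \eqref{E:bb} lies up to $\mu$ in $\QQ(\zeta_{16})$, $\QQ(\zeta_{24})$ or $\QQ(\zeta_{40})$; call $16$, $24$ or $40$ its \emph{type}. The decomposition fields of $7$ in these fields are
\begin{equation}\label{E:three}
\QQ(\lambda),\qquad\QQ(\sqrt2,\sqrt{-3}),\qquad\QQ(\sqrt2,\sqrt{-5}).
\end{equation}
These are independent quadratic extensions of $\QQ(\sqrt2)$. So each type provides exactly two ideals $(b)$, and exactly two ideals $(b')$.

If $\alpha_0\alpha_1=0$, the ideal $(\alpha)$ comes from $K$. Since $K$ has four pairs of complex conjugate primes above $7$, there are at most $16$ possible ideals. The types $24$ and $40$ give $4\cdot4$ distinct ideals $(bb')$ of this kind, so \eqref{E:bb} holds.

Suppose that $\alpha_0\alpha_1\ne0$. Then $u=|\alpha_0|^2\in\QQ(\sqrt2,\sqrt{15})$ has all its conjugates in $(0,7)$. Write $u=(s+x\sqrt{15})/2$. Integrality gives $s,x\in\ZZ[\sqrt2]$ and $s^2+x^2\in4\ZZ[\sqrt2]$. The house of $x$ is less than $7/\sqrt{15}$, so $x\in\{0,\pm1,\pm\sqrt2\}$. We cannot have $x=\pm1$, since $-1$ is not a square modulo $4$ in $\ZZ[\sqrt2]$. If $x=\pm\sqrt2$, then $u=a+(k\sqrt2\pm\sqrt{30})/2$ with $a\in\ZZ$ and $k$ odd. The conjugates of $u$ then extend more than $3.4$ on each side of $a$, which is impossible. So $u\in\ZZ[\sqrt2]$.

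By \eqref{E:power}, $\alpha_1/\alpha_0$ is purely imaginary, so it equals $\lambda\gamma$ with $\gamma\in\QQ(\sqrt2,\sqrt{15})$. Hence $(7-u)/u=(2-\sqrt2)\gamma^2$. It follows that the norm of $u(7-u)$ from $\QQ(\sqrt2)$ is twice a square. This excludes rational $u$, as well as $2\pm\sqrt2$ and $5\pm\sqrt2$. So after conjugation, some $|\alpha_j|^2$ equals $3+\sqrt2$ or $3+2\sqrt2$. In the first case $\alpha=\alpha_j(1\pm\lambda)$, which is \eqref{E:bb}. In the second case $\alpha_j\in(1+\sqrt2)\mu$, and $\alpha\equiv1+\sqrt2+\sqrt2\lambda$. The claim is proved.

It remains to identify the products \eqref{E:bb}. Because the fields \eqref{E:three} are independent, each unordered pair of distinct types gives one class. These are the entries of levels $48$, $80$ and $120$. A repeated type gives four ideals. For type $16$, they are permuted transitively by the cyclic group $\mathrm{Gal}(\QQ(\lambda)/\QQ)$, and we get the entry of level $16$. For type $24$, they are generated by $2\pm\sqrt{-3}$ and $1\pm\sqrt{-6}$. For type $40$, they are generated by $\sqrt2\pm\sqrt{-5}$ and $(3\pm\sqrt{-5})/\sqrt2$. These eight numbers are standard.

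\section{Castle $8$}\label{S:8}

Let $|\alpha|^2=8$. If $1+i$ divides $\alpha$, then $\alpha$ is standard. So we may assume that $\alpha$ is $2$-normalized, of odd conductor $N$. Put $\sigma=\sigma_2$. By Lemmas~\ref{L:small} and~\ref{L:cos}, a nonzero $F$-fixed element of $\ZZ[\zeta_N]$ either has height at least $2$, or equals $\pm1$; in the latter case $F=\sigma$.

\subsection{Step 1: primes $\ell\ge31$}

We need only treat case (c) of Lemma~\ref{L:large}, where $\ell=31$ and $E\le240$. If some coefficient has period $5$, then at least $35$ pairs within $S$ have unequal coefficients. This gives $E\ge10\cdot21+35$, which is too large. So all periods are $1$.

Suppose that $S$ contains exactly two cosets, with coefficients $y$ and $z$. Then \eqref{E:prime} gives
\[
48=4\M(\eta_0)+\M(\eta_0-y)+\M(\eta_0-z)+5\bigl(4\M(y)+4\M(z)+\M(y-z)\bigr).
\]
This forces $y=z=\pm1$ and $2\M(\eta_0)+\M(\eta_0-y)=4$. The last equation fails for $\eta_0\in\{0,\pm1\}$, and also when $\M(\eta_0)\ge2$.

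So $S$ consists of three cosets, and $X=15$. By Lemma~\ref{L:supp}(a), $\alpha\equiv\sum_{i\in S}\zeta_{31}^i$, and every nonzero residue must be a difference exactly $7$ times. Up to conjugation, $S=\bigcup_j3^j\langle2\rangle$, where $j$ runs over $\{0,2,4\}$, $\{0,1,3\}$, $\{0,1,2\}$ or $\{0,1,4\}$. The first set gives $q_{1,31}$, and the second gives the entry of level $31$. In the third, the difference $1$ occurs $9$ times. In the fourth, the difference $3$ occurs $6$ times.

\subsection{Step 2: the primes $29,23,19$}

By Lemma~\ref{L:descent}(a), none of $11,13,19,23,29$ divides $N$ twice. We show that if $\ell\in\{29,23,19\}$ divides $N$, then $\alpha$ is quadratic at $\ell$, hence standard.

For $\ell=29$, use Lemma~\ref{L:prim}(c). For $\ell=23$ there are two cosets. All periods are $1$, because $F$ has order prime to $11$ on $\ZZ[\zeta_{N/23}]$. For $\ell=19$, Lemma~\ref{L:prim} leaves $r=2$, or $r=3$ with $\delta=\eta-F\eta\in\mu$. In the latter case $\delta+F\delta+F^2\delta=0$, so $F\delta=\omega\delta$ and $F^2\delta=\omega^2\delta$ with $\omega$ of order $3$. But $F^2\delta=\sigma(\omega)F\delta=\delta$, a contradiction.

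\subsection{Step 3: $25\nmid N$, and the prime $11$}\label{S:25}

All prime factors of $N$ are now at most $17$. Suppose that $25\mid N$. By Lemma~\ref{L:descent}(b), $25\parallel N$ and $11\mid N$. An element $\theta=\theta_5\theta_{11}$ of order $5$ in $\langle\sigma\rangle$ fixes each component of $\alpha$ at $5$. By Lemma~\ref{L:eigen}(b), applied to $\theta_{11}$, each nonzero $\alpha_i$ with $i\ne0$ has height at least $\frac{11}2$. There are at least two such components, which contradicts \eqref{E:power}.

If $11\mid N$, it follows that $r=2$ in Lemma~\ref{L:prim}. The number $|B|^2\le\frac{32}{11}$ is fixed by $\sigma$, so it is rational by Lemma~\ref{L:cos}. Hence $\alpha$ is standard. Otherwise, Lemma~\ref{L:descent}(b) shows that $N$ divides $9\cdot5\cdot7\cdot13\cdot17$.

\subsection{Step 4: $9\mid N$}

The components at $3$ satisfy $\alpha_2=F\alpha_1\ne0$. By \eqref{E:power}, $\alpha_0\ne0$, so $\M(\alpha_1)\le\frac72$. The component $\alpha_1$ is fixed by $\sigma^2$, and so by an element $\theta=\theta_3\theta_7\theta_{13}$ of order $3$ in $\langle\sigma\rangle$.

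Decompose $\alpha_1$ at $13$. The automorphism $\sigma^2$ has two orbits of length $6$ on the nonzero indices. If $\theta_{13}$ moves $\alpha_1$, the coefficients on one of these orbits take $3$ or $6$ values. The other orbit carries either the same values or entirely different ones. In both cases $E\ge54>12\cdot\frac72$, a contradiction.

So $\theta_7$ multiplies $\alpha_1$ by a primitive cube root of unity. By Lemma~\ref{L:eigen}(b), $\M(\alpha_1)=\frac72$ and $\alpha_1=\rho+\theta\rho+\theta^2\rho$ with $\rho\in\mu$. Since $\sigma^2$ permutes these three terms, $\sigma^6\rho=\rho$. Thus one of $\pm\rho$ has order $63$. Also $\M(\alpha_0)=1$, so $\alpha_0=\pm1$ and $F=\sigma$. Hence $\alpha\equiv[1]_{63}\pm1$. We check in \S\ref{S:end} that the minus sign gives castle $8$. The plus sign then does not, because $[1]_{63}$ has nonzero real part.

\subsection{Step 5: the prime $13$}

Now $N$ is squarefree. Suppose that $13\mid N$, and apply Lemma~\ref{L:prim}. If $3\mid r$, then $\eta-F^{r/3}\eta$ has trace zero under $\langle\theta_7\rangle$, where $\theta_7\in I_7$ has order $3$. By Lemma~\ref{L:eigen}(a), $d_{r/3}\ge\frac73>\frac{24}{13}$, a contradiction.

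If $r=4$, then $2d_1+d_2<5$, so $d_1=1$ or $d_2<2$. In either case there is $x\ne0$ with $\M(x)<2$ and $\sigma^2x=-x$: a side of the rhombus in the first case, a diagonal in the second. By Lemmas~\ref{L:small} and~\ref{L:cos}, $x$ is $\pm\rho$ or $\pm\rho\phi^{\pm1}$ with $\rho$ of odd order. Then $\rho^4=-\rho$, which is impossible. So $r=2$ and $\alpha$ is standard.

\subsection{Step 6: the prime $17$}

Suppose that $17\mid N$ and $N\mid3\cdot5\cdot7\cdot17$. Let $\tau=4\in I_{17}$. Since $\sigma^6$ and $\sigma^{12}$ fix $\alpha$, we have $\tau\alpha=J\alpha$ and $\tau^2\alpha=\alpha$.

Suppose that $z=\alpha-J\alpha$ is nonzero. As $|z|^2\le32$, Lemma~\ref{L:J} gives $x\ne0$ with $\tau x=-x$ and $|x|^2+|Fx|^2\le\frac{64}5$. By Lemma~\ref{L:eigen}, $\M(x)=\frac{17}4\sum\M(x_i)$, where we take one coefficient $x_i\in\ZZ[\zeta_{21}]$ from each $\tau$-orbit. So $\sum\M(x_i)\le\frac{128}{85}<\frac53$. Since $\sqrt5\notin\QQ(\zeta_{21})$, there is a single nonzero term, and it is a root of unity. Put $c_k=2\cos\frac{2\pi k}{17}$. In a suitable embedding,
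\[
|x|^2+|Fx|^2=(c_1-c_4)^2+(c_2-c_8)^2>14,
\]
a contradiction.

Thus $\tau$ and $J$ fix $\alpha$, and so does $\sigma^8$. Therefore $\alpha$ lies in the compositum of $L=\QQ(\sqrt{-3},\sqrt5,\sqrt{-7})$ and the quartic subfield of $\QQ(\zeta_{17})$. Write $\alpha=\alpha_++\alpha_-$ for its even and odd parts under $2\in I_{17}$. If $\alpha_-=0$, then $\alpha$ is quadratic at $17$, hence standard. Otherwise
\[
2\alpha_-=\delta R+\delta'R',\qquad R=c_1+c_4-c_2-c_8,\quad R'=c_3+c_5-c_6-c_7,
\]
where $\delta,\delta'$ are integers of $L$ negated by $F$. One has $R^2=\frac{17-\sqrt{17}}2$, $R'^2=\frac{17+\sqrt{17}}2$ and $RR'=2\sqrt{17}$. Put $a=|\delta|^2$, $b=|\delta'|^2$ and $s=\delta\bar\delta'+\bar\delta\delta'$. Then
\[
u:=|\alpha_-|^2=\frac{17e+g\sqrt{17}}8,\qquad e=a+b,\quad g=b-a+4s,
\]
and $|\alpha_+|^2=8-u$. Hence $|s|\le e\le\frac{64}{17}$ in every embedding. The numbers $a,b,s$ are real and $\sigma$-fixed, so they lie in $\QQ(\sqrt{105})$. Being this small, they lie in $\ZZ$. In particular $\alpha_+\ne0$.

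The number $\alpha_-/(R\alpha_+)$ is purely imaginary and lies in the multiquadratic field $L(\sqrt{17})$. Its square $-u/((8-u)R^2)$ lies in $\QQ(\sqrt{17})$, so it is a rational multiple of a square in that field. Taking norms shows that
\[
(17e^2-g^2)\bigl((64-17e)^2-17g^2\bigr)
\]
is a square, with both factors positive. As $s^2\le4ab$, the candidates for $(e,|g|)$ are $(1,1)$, $(2,0)$, $(2,2)$, $(2,4)$, $(3,1)$ and $(3,3)$. The first four give $16\cdot2192$, $68\cdot900$, $64\cdot832$ and $52\cdot628$, which are not squares. The fifth requires $ab=2$ and $s=0$, so $\delta\bar\delta'=\pm\sqrt{-2}\notin L$.

So after conjugation $(e,g)=(3,3)$ and $u=3R'^2/4$. The entry $\alpha_*$ of level $51$ has odd part $\sqrt{-3}R'/2$, of the same modulus. Replacing $\alpha_*$ by $\bar\alpha_*$ if necessary, we get
\[
\frac\alpha{\alpha_*}=\pm\frac{\delta R+\delta'R'}{\sqrt{-3}\,R'}.
\]
The left side is a unit away from $2$. If $(a,b,s)=(2,1,1)$, then $\delta'\in\mu$ and $\delta/\delta'\in\QQ(\sqrt{-7})$. The numerator then has integral valuations above $3$, while the denominator has valuation $\frac12$, a contradiction. So $(a,b,s)=(0,3,0)$, and the right side is $\pm\delta'/\sqrt{-3}$. This is a unit at $2$, so $\alpha\equiv\alpha_*$.

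\subsection{Step 7: $N\mid105$}

The decomposition field of $2$ in $\QQ(\zeta_{105})$ is $\QQ(\sqrt{-7},\sqrt{-15})$. So $(\alpha)$ is determined by its valuations at two primes above $2$ that are not complex conjugate. These form a vector in $\{0,1,2,3\}^2$. The numbers $q_{1,7}$, $q_{5,3}$ and their complex conjugates realize all four vectors in $\{0,1\}^2$. Hence $\alpha$ is a root of unity times a product of three of them, and is standard.

\section{Castle $6$}\label{S:6}

\subsection{Reduction to castle $4$}

Fix a valuation $v$ above $2$. For $x$ of rational castle $n$, define a function on $G$ by $f_x(g)=v(gx)-\frac12v(n)$. Let $\chi_d$ be the quadratic character of $\QQ(\sqrt{-d})$. By Lemma~\ref{L:known}, the functions belonging to castle $2$ are
\begin{equation}\label{E:two}
0,\qquad\pm\tfrac12\chi_7,\qquad\pm\tfrac12\chi_{15}.
\end{equation}
Those belonging to castle $4$ form the set $\mathcal L$, which consists of $\pm\chi_{39}$, $\pm\chi_{55}$ and the sums of two functions \eqref{E:two}.

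Let $|\alpha|^2=6$ and $f=f_\alpha$, so that $|f|\le\frac12$. If $f$ is one of \eqref{E:two}, then $\alpha$ is divisible by a number of castle $2$, and is standard.

For $h\in D_3$, the number $w_h=2h(\alpha)/\alpha$ is a cyclotomic integer of castle $4$. Hence the function $g\mapsto f(gh)-f(g)$ lies in $\mathcal L$. Averaging over $h$ gives
\[
f=f_0+\tfrac12(a\chi_7+b\chi_{15}+c\chi_{39}+d\chi_{55}),
\]
where $f_0$ is $D_3$-invariant and $a,b,c,d\in\QQ$. Let $\tau=-1\in I_3$. Taking $h=\tau$ and $h=\sigma_3$ gives
\begin{equation}\label{E:L}
b\chi_{15}+c\chi_{39}\in\mathcal L,\qquad a\chi_7+b\chi_{15}+d\chi_{55}\in\mathcal L.
\end{equation}
We will need the solutions of one auxiliary equation.

\begin{lemma}\label{L:ten}
If $B\in\ZZ[\zeta_m]$, $3\nmid m$ and $|B|^2=4+\sqrt{10}$, then $B\equiv B_0:=\phi+\zeta_8+\phi^{-1}i$.
\end{lemma}

\begin{proof}
One checks that $|B_0|^2=4+\sqrt{10}$. Multiply $B$ by a root of unity so that $m$ is minimal subject to $3\nmid m$. We use \eqref{E:gm}, noting that $\mathrm{gm}(4+\sqrt{10})=\sqrt6<\frac52$.

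If $\ell^2\mid m$ with $\ell$ odd, then minimality and \eqref{E:power} force three nonzero components, which is impossible. Suppose that $\ell\parallel m$ and $\ell\ge7$. Then $E<\frac52(\ell-1)$, so $X\in\{2,3\}$ by minimality and Lemma~\ref{L:supp}(a). Such a set $S$ has a difference that occurs exactly once. By Lemma~\ref{L:supp}(b), $\ell=7$, every nonzero residue occurs once, and the three coefficients are equal. Then $2$ divides $4+\sqrt{10}$, which is false. So $m=2^k\cdot5$.

The field $\QQ(\zeta_m)$ has only one prime above $2$, and $\sigma_3$ fixes $\sqrt{10}$. So $\sigma_3B/B\in\mu$. After increasing $k$, we may assume that $\sigma_3B=B$. By Lemma~\ref{L:descent}(b), $B\in\ZZ[\zeta_{80}]$. Since $\sigma_9$ negates $\zeta_{16}$ and inverts $\zeta_5$, the component $B_1$ at $2$ satisfies $JB_1=-B_1$. As $\M(B_1)\le4$, Lemma~\ref{L:J} gives $B_1=0$.

Thus $B$ lies in $\QQ(\sqrt{-2},\sqrt{-5})$, the decomposition field of $3$ in $\QQ(\zeta_{40})$. The prime of norm $3$ dividing $4+\sqrt{10}$ has two factors in this field. So there are only two possibilities for $(B)$, namely $(B_0)$ and $(\bar B_0)$.
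\end{proof}

\subsection{Case: $(b,c)\ne(0,0)$}

If $b=\pm1$, then $|f|\le\frac12$ forces $f=\pm\frac12\chi_{15}$, and $\alpha$ is standard. Otherwise \eqref{E:L} shows that $w=w_\tau$ equals $\xi\gamma$, where $\xi\in\mu$ and $\gamma$ is a conjugate of $q_{13,3}$ or $q_{10,6}$.

The group $1+3\ZZ_3\subset I_3$ preserves $(\alpha)$. As in the proof of Lemma~\ref{L:norm}, we may multiply $\alpha$ by an element of $\mu_{3^\infty}$ so that this group fixes $\alpha$. Then $\alpha$ is quadratic at $3$, and $\alpha-\tau\alpha=B\sqrt{-3}$ gives
\[
|B|^2=4-w-\bar w.
\]
Since $\tau w=\bar w$ and $\tau\gamma=\bar\gamma$, we have $\xi\in\mu_6$. Multiplying $\alpha$ by $\zeta_3$ multiplies $w$ by $\zeta_3$. Using this freedom and conjugation, we arrange that $w+\bar w=\frac{3-\sqrt{13}}2$ or $w+\bar w=-\sqrt{10}$. Then $|B|^2=\frac{5+\sqrt{13}}2$ or $4+\sqrt{10}$.

By Lemmas~\ref{L:known} and~\ref{L:ten}, $B\equiv1+\zeta_{13}+\zeta_{13}^4$ or $B\equiv B_0$. These are the values of $B$ for the entries of castle $6$ and levels $39$ and $120$. By Lemma~\ref{L:quad}(a), $\alpha$ is equivalent to one of those entries.

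\subsection{Case: $b=c=0$}

Now $I_3$ and $\sigma_9$ preserve $(\alpha)$. If $\sqrt{-3}$ divides $\alpha$, then $\alpha$ is standard. By Lemma~\ref{L:norm}, we may therefore assume that $\alpha$ is $9$-normalized, of conductor $N$. By Lemma~\ref{L:large}, we may assume that all prime factors of $N$ are at most $19$. By Lemma~\ref{L:descent}, none of $7,13,17,19$ divides $N$ twice.

\subsubsection{The prime $19$}

Suppose that $19\mid N$. There are two cosets of length $9$. If some period is $3$ or $9$, then $E\ge90+27>18\cdot6$. So $\alpha$ is quadratic at $19$, hence standard.

\subsubsection{The prime $11$}

Suppose that $121\mid N$. By \eqref{E:power} and Lemma~\ref{L:small}, the nonzero components are six roots of unity, indexed by $0$ and one coset. The relation $\sum\alpha_{i+1}\bar\alpha_i=0$ then has exactly three terms. This is impossible, because $3\nmid N$.

So $121\nmid N$, and the argument of \S\ref{S:25}, with $\sigma_9$ in place of $\sigma$, shows that $25\nmid N$. If $11\mid N$, all periods are therefore $1$. Then $\alpha$ is quadratic at $11$, hence standard. We may now assume that $11\nmid N$. Since $f$ factors through $(\ZZ/N\ZZ)^\times$, we have $d=0$.

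\subsubsection{The prime $7$}

Suppose that $7\mid N$. By \eqref{E:L}, $a\in\{0,\pm\frac12,\pm1\}$. If $a=\pm1$, then $f=\pm\frac12\chi_7$ and $\alpha$ is standard. If $a=0$, put $\beta=\alpha$.

If $a=\pm\frac12$, then $|f_0|\le\frac14$. The numbers $y=i+\frac{1\pm\sqrt{-7}}2$ have $|y|^2=3\pm\sqrt7$, so they are units away from $2$. For one choice of sign, $v(gy)=\frac14+\frac a2\chi_7(g)$. For that choice put $\beta=\alpha/y$. This is a cyclotomic integer, with $|\beta|^2=9\mp3\sqrt7$.

In both cases $\sigma_3$ fixes $|\beta|^2$ and the ideal $(\beta)$, and $\sigma_9$ fixes $\beta$. After multiplying $\alpha$ by an element of $\mu_8$, we may assume that $\sigma_3\beta=\beta$.

Let $\theta=\theta_7\theta_{13}$ have order $3$ in $\langle\sigma_9\rangle$. We claim that $\theta_7$ fixes $\alpha$. If not, then $\theta_{13}$ moves $\beta$. Decompose $\beta$ at $13$, with $t=3$. There are four cosets, and on one of them, say $C$, the period is $3$. We show that the coefficients on the other three cosets are all equal.
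\begin{itemize}
\item Suppose that $a=\pm\frac12$. By \eqref{E:gm}, $E\le12\sqrt{18}<51$. If $k\ge2$ cosets have period $3$, then $E\ge3k(13-3k)+3k^2\ge54$. If $k=1$ and the other three cosets do not all carry the same value, then $E\ge33+18$.
\item Suppose that $a=0$. Let $\delta$ be a difference of two coefficients on a coset of period $3$. It has trace zero under $\langle\theta_7\rangle$. It is also fixed by $\sigma_{27}$, which exchanges the squares and the nonsquares modulo $7$. By Lemma~\ref{L:eigen}(a), $\M(\delta)\ge4\cdot\frac76=\frac{14}3$. By \eqref{E:var}, the pairs meeting $C$ contribute at least $13\cdot\frac{14}3>60$ to $\sum_{i<j}\M(\eta_i-\eta_j)=72$. A second coset of period $3$ would add at least $14$. Unequal constant values on the other three cosets would add at least $18$.
\end{itemize}
So $S=C$ or $S=C\cup\{0\}$. Every nonzero residue modulo $13$ is a difference of elements of $C\cup\{0\}$ exactly once. Both possibilities therefore contradict Lemma~\ref{L:supp}(b), and the claim follows.

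Thus $\alpha$ is quadratic at $7$, and $|B|^2\le\frac{24}7$ is fixed by $\sigma_9$. By Lemma~\ref{L:cos}, the castle of $B$ is $1$, $2$, $3$, $\phi^2$ or $2+\sqrt2$. In the first three cases $\alpha$ is standard. In each of the last two, Lemmas~\ref{L:known} and~\ref{L:quad}(a) leave one class. For $\phi^2$ it is the class of the standard number $q_{1,7}q_{5,7}$, which has $B=\phi$. For $2+\sqrt2$ it is the entry of level $56$.

\subsubsection{The remaining primes}

Now $7\nmid N$, so $a=0$. As above, we may assume that $\alpha$ is $3$-normalized. If $17\mid N$, then $\alpha$ is quadratic at $17$ by Lemma~\ref{L:prim}, hence standard. Otherwise $N\mid2^k\cdot65$ for some $k$. Since $2^6\equiv-1\pmod{65}$, complex conjugation fixes the primes above $2$ in $\QQ(\zeta_N)$. So $f=0$, and $\alpha$ is standard.

\section{Completion of the proofs}\label{S:end}

\begin{proof}[Proof of Theorem~\ref{T:main}]
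Sections~\ref{S:504}--\ref{S:6} show that the list is complete. It remains to check the castles in Table~\ref{tab}. The entries of levels $35$, $19$, $29$ and $57$ were checked above, and those of level $21$ are Gauss sums. The exponents in the entries of levels $31$, $37$ and $73$ form the classical difference sets with parameters $(31,15,7)$, $(37,9,2)$ and $(73,9,1)$. The entry of level $63$ is the sum of $\zeta_{63}^j$ over $j\in\{1,2,4,8,16,32,21,42\}$. The $56$ nonzero differences of this set are the residues not divisible by $9$, so the squared modulus is $8$. The other entries are checked by direct multiplication.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:count}]
Two numbers of the same rational castle are equivalent exactly when their ideals are conjugate. If $a$ is prime to $n=(a+b)/4$, then $q_{a,b}$ is prime to its complex conjugate, and its ideal has stabilizer $\ker\chi_{ab}$. We first count the standard classes.
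\begin{itemize}
\item For $n=6$ there are $3\cdot6$ classes of products. The number $q_{a,24-a}$ is a product unless $a$ is prime to $6$. The values $a=1,5,7,11$ add four classes, for a total of $22$.
\item For $n=7$, the values of $a$ divisible by $7$ give the class of $\sqrt7$. The others give one class for each of $\chi_3,\chi_5,\chi_6,\chi_{10},\chi_{13},\chi_{19},\chi_{33},\chi_{115},\chi_{187},\chi_{195}$. The total is $11$.
\item For $n=8$, up to conjugation the products give the ten functions $\frac12(j\chi_7+k\chi_{15})$ with $j,k\ge0$ and $j+k\le3$. They give three more functions involving $\chi_{39}$, and three involving $\chi_{55}$. The numbers $q_{a,32-a}$ with $a=1,3,9,11,13,15$ add six classes, and the other $q_{a,32-a}$ with $a\le16$ are products. The total is $22$.
\end{itemize}

The three entries of castle $6$ have $f=\pm\frac12\chi_{39}$, $\pm\frac14\chi_7$ and $\pm\frac14\chi_{15}$. No standard number of castle $6$ has one of these functions. The two Gauss sums in the table have valuations above $7$ with denominators $3$ and $6$, which distinguishes them from each other and from all other classes.

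For the remaining entries of castle $7$ or $8$, let $H\subset G$ be the stabilizer of $(\alpha)$. For the levels $16$, $48$, $80$ and $120$, it is read off from \eqref{E:three}. The entry of level $51$ generates a cyclic quartic field, in which complex conjugation is a square and moves $(\alpha)$. For the other entries, if $g\in H$ then $g\alpha/\alpha$ is fixed by Frobenius, so it lies in $\mu_6$; thus $H$ is read off from the coefficients.

In each case, $I_\ell\not\subset H$ exactly when $\ell$ divides the level. This separates the entries of a given castle. For castle $7$, the index of $H$ is at least $4$, whereas it is at most $2$ for standard numbers. For castle $8$, some square of $G$ lies outside $H$, which does not happen for standard numbers. So the table adds $3$, $10$ and $4$ classes, giving the totals $25$, $21$ and $26$.
\end{proof}

\end{document}
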